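\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
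\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Rational numbers as indices of localized endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $u$ is a unitary in one of the matrix algebras that generate the UHF core of the Cuntz algebra $\cO_n$, and $\lambda_u$ is the associated localized endomorphism. We show that every rational number $r\geq 200$ is the Jones index of an irreducible endomorphism of this form, with $n$ depending on $r$ and $u\in M_n\otimes M_n$. In our examples the trace-preserving conditional expectation restricts to the core and has finite Watatani index there. This property forces the index to be rational, so we obtain the exact set of indices in $[200,\infty)$ for the localized endomorphisms that have it.
\end{abstract}

\maketitle

\section{Introduction}

Endomorphisms of the Cuntz algebras provide subfactors that can be described by very little data. A single unitary matrix in $M_n\otimes M_n$ determines an endomorphism of $\cO_n$, and with it a finite index subfactor of the hyperfinite $\mathrm{II}_1$ factor. We are concerned with the question of which numbers occur as the index of such a subfactor, and we prove that all sufficiently large rational numbers do.

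Cuntz showed in \cite{Cuntz80} that every unital endomorphism of $\cO_n$ has the form $\lambda_u(S_i)=uS_i$ for a unique unitary $u$. The endomorphism is called localized when $u$ lies in one of the matrix algebras $M_n^{\otimes k}$ in the core. Jones posed the problem of finding the index of these endomorphisms in \cite{Jones94} (see also the survey \cite{CHS}). General methods were developed by Longo \cite{Longo}, by Conti and Pinzari \cite{CP}, and by Akemann \cite{Akemann}. Under additional hypotheses, Conti and Pinzari identified the index with the dimension of a certain space of matrices. For $u\in M_2\otimes M_2$ the index is $1$, $2$ or $4$, and Conti and Szyma\'nski computed it for all the permutation matrices \cite{CS}. Conti and Lechner later obtained bounds for solutions of the Yang--Baxter equation \cite{CL}. This work leaves the set of possible values undetermined, and every Jones index of a localized endomorphism that we have seen in the literature is an integer.

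There are reasons to expect some form of integrality. Subfactors built by iterating the basic construction on a finite-dimensional commuting square have algebraic integers as their indices \cite{JS}. A localized endomorphism can also be viewed as a sequential circuit on a spin chain, and in that setting symmetries governed by a fusion category have, under suitable hypotheses, integer squared dimensions \cite{Inamura,WIS}. Izumi's endomorphism of $\cO_2$ with index $(3+\sqrt5)/2$ does not commute with the gauge action, and so is not localized \cite{Izumi}.

Much more is known if we ask only for an irreducible hyperfinite subfactor. Bisch realised the index $9/2$ using an infinite graph \cite{Bisch}, and Wan and Wu have recently realised every real number in $[16,\infty)$ \cite{WW}. Their subfactors are limits of finite-dimensional inclusions, with a new embedding chosen at each stage and with summable errors in the commuting square condition. For a localized endomorphism, one matrix has to serve at every stage.

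In this paper we show that every rational number $r\geq 200$ is the index of an irreducible localized endomorphism $\lambda_u$, with $u\in M_n\otimes M_n$ for a suitable $n$ (Theorem~\ref{main}). These endomorphisms are of index-finite type, by which we mean that the trace-preserving conditional expectation restricts to the UHF core and has a finite quasi-basis there. Any such endomorphism has rational index. Hence the indices in $[200,\infty)$ of irreducible localized endomorphisms of index-finite type are exactly the rational numbers in that interval (Corollary~\ref{range}).

Our construction begins with projections $F_v$ on a finite-dimensional Hilbert space $B$ such that $\sum_vF_v=r1$. We look for an array of projections on $B\otimes C\otimes B$ with row sums $F_v\otimes1\otimes1$ and column sums $1\otimes1\otimes F_w$, subject to a commutation condition. We call such an array a link. In Section~\ref{constructing} we show that a link whose entries have the right traces gives a localized endomorphism of index $r$ (Proposition~\ref{index}), and that this endomorphism is irreducible (Proposition~\ref{irreducible}). The construction generalises the Kramers--Wannier transformation, and links generalise magic unitaries.

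In Section~\ref{moving} we prove the result that allows us to build links. It says that a certain list of six projections can be moved from one tensor factor to another by repeatedly splitting and merging orthogonal projections (Proposition~\ref{transport}). The number of auxiliary projections needed does not depend on the denominator of $r$, which is why our lower bound on $r$ is an absolute constant. We use the familiar way of writing a scalar as a sum of projections by means of overlapping $2\times2$ blocks \cite{KRS,CFMWZ}. Arrays of projections with prescribed row and column sums, made from the same blocks, are also central to \cite{WW}, and the rotation in our Lemma~\ref{adding} is adapted from \cite[Lemma~4.2]{WW}. In Section~\ref{realising} we assemble the links and adjust their traces.

Section~\ref{examples} contains a small explicit example, of index $27/2$, and an application to Temperley--Lieb algebras. We leave three questions open. We do not determine the indices below $200$, nor the indices that occur for a fixed $n$, and we do not know whether a localized endomorphism that is not of index-finite type can have irrational Jones index.

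\section{Background and preliminaries}

We write $\cB(H)$ for the operators on a finite-dimensional Hilbert space $H$, and $\Tr$ and $\tr$ for the usual and the normalised trace on $\cB(H)$. We will often use the fact that projections whose sum is a projection are mutually orthogonal.

\subsection{Localized endomorphisms}

For $n\geq2$, the Cuntz algebra $\cO_n$ is generated by isometries $S_1,\ldots,S_n$ with $\sum_iS_iS_i^*=1$ \cite{Cuntz77}. The gauge action of the circle multiplies each $S_i$ by the same scalar, and we say that an element has degree $j$ if it lies in the $j$th spectral subspace. We identify
\[
\cF_n^j:=\mathrm{span}\{S_\mu S_\nu^*:|\mu|=|\nu|=j\}
\]
with $\cB((\C^n)^{\otimes j})$, so that the inclusion of $\cF_n^j$ in $\cF_n^{j+1}$ is $x\mapsto x\otimes1$. The closure $\cF_n$ of $\bigcup_j\cF_n^j$, called the core, is the fixed-point algebra of the gauge action. It has a unique tracial state $\tau$.

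Each unitary $u\in\cO_n$ determines an endomorphism $\lambda_u$ with $\lambda_u(S_i)=uS_i$. We say that $\lambda_u$ is \emph{localized} if $u\in\cF_n^k$ for some $k$. If $u\in\cF_n^2$, and $u^{(i)}$ denotes $u$ acting on the tensor factors $i$ and $i+1$, then
\begin{equation}\label{local formula}
\lambda_u(x)=u^{(1)}\cdots u^{(j)}\,(x\otimes 1)\,(u^{(1)}\cdots u^{(j)})^*\quad\text{for $x\in\cF_n^j$.}
\end{equation}

Let $\omega$ be the gauge-invariant state of $\cO_n$ that extends $\tau$, and let $\cM$ and $\cR$ be the weak closures of $\cO_n$ and $\cF_n$ in its GNS representation. Then $\cM$ is a factor of type $\mathrm{III}_{1/n}$, and the fixed-point algebra of the gauge action on $\cM$ is the hyperfinite $\mathrm{II}_1$ factor $\cR$. The modular group of $\omega$ is a rescaling of the gauge action, and $\omega(a^*a)=n^j\omega(aa^*)$ when $a$ has degree $j$.

A localized endomorphism preserves $\omega$ and commutes with the gauge action. It therefore extends normally to $\cM$, and Takesaki's theorem gives an $\omega$-preserving conditional expectation $E_u:\cM\to\lambda_u(\cM)$. This restricts to the trace-preserving conditional expectation of $\cR$ onto $\lambda_u(\cR)$. See \cite{Longo} or \cite[\S2]{CL} for these facts. We define
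\[
\Ind(\lambda_u):=[\cR:\lambda_u(\cR)],
\]
and we call $\lambda_u$ \emph{irreducible} if $\lambda_u(\cR)'\cap\cR=\C1$.

\subsection{Quasi-bases and the index}

A quasi-basis for a conditional expectation $E$ is a finite family $(m_i)$ in its domain such that $y=\sum_im_iE(m_i^*y)$ for all $y$. The Watatani index of $E$ is then $\sum_im_im_i^*$. For a faithful normal expectation between factors this is the index of Kosaki \cite{Kosaki}, and for the trace-preserving expectation between $\mathrm{II}_1$ factors it is the index of Jones \cite{Jones83}; see \cite{PP,Watatani}.

\begin{defn}
A localized endomorphism $\lambda_u$ is of \emph{index-finite type} if $E_u(\cF_n)\subseteq\lambda_u(\cF_n)$ and the restriction of $E_u$ to $\cF_n$ has a quasi-basis.
\end{defn}

The following standard lemma lets us work entirely inside the core.

\begin{lem}\label{core suffices}
Let $\lambda_u$ be a localized endomorphism of $\cO_n$ of index-finite type.
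\begin{enumerate}[label=\upshape(\roman*)]
\item We have $E_u(\cO_n)=\lambda_u(\cO_n)$, and $E_u$ has index $\Ind(\lambda_u)$ on each of $\cF_n$, $\cO_n$, $\cR$ and $\cM$.
\item We have $\Ind(\lambda_u)\in\Z[1/n]$.
\item If $\lambda_u$ is irreducible, then $\lambda_u(\cM)'\cap\cM=\C1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\lambda:=\lambda_u$ and let $(m_i)$ be a quasi-basis in $\cF_n$. If $j\geq0$ and $a,b\in\cO_n$ have degrees $j$ and $-j$, then
\[
a=\big(a\lambda(S_1^j)^*\big)\lambda(S_1^j)\quad\text{and}\quad b=\sum_{|\nu|=j}\big(b\lambda(S_\nu)\big)\lambda(S_\nu^*).
\]
So $\cF_n\lambda(\cO_n)$ spans a dense subspace of $\cO_n$, and hence $E_u(\cO_n)=\lambda(\cO_n)$. The set of $y\in\cM$ with $y=\sum_im_iE_u(m_i^*y)$ is a $\sigma$-weakly closed right $\lambda(\cM)$-module containing $\cF_n$, so it is all of $\cM$. This proves (i).

The matrix $\big(E_u(m_i^*m_j)\big)_{i,j}$ is a projection over the UHF algebra $\lambda(\cF_n)$ of type $n^\infty$. Hence $\Ind(\lambda)=\sum_i\tau(E_u(m_i^*m_i))$ belongs to $\Z[1/n]$, which is (ii).

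The algebra $\lambda(\cM)'\cap\cM$ is gauge invariant, so it is generated by its homogeneous elements. Let $a\neq0$ be such an element, of degree $j$. If $\lambda$ is irreducible, then $a^*a$ and $aa^*$ are scalars, both equal to $\|a\|^2$. Since $\omega(a^*a)=n^j\omega(aa^*)$, we get $j=0$. Thus $a\in\lambda(\cR)'\cap\cR=\C1$.
\end{proof}

\section{Constructing the endomorphism}\label{constructing}

We first describe the finite-dimensional data from which our endomorphisms are made.

\begin{defn}
A \emph{frame of weight $r$} on a finite-dimensional Hilbert space $B$ is a finite family $(F_v)_{v\in I}$ of nonzero projections on $B$ with $\sum_vF_v=r1$, in which each index is marked as either \emph{left} or \emph{right}. A \emph{link} for the frame consists of a nonzero finite-dimensional Hilbert space $C$ and projections $(Q_{vw})_{v,w\in I}$ on $B\otimes C\otimes B$ such that:
\begin{enumerate}
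\item[(L1)] $\sum_wQ_{vw}=F_v\otimes1\otimes1$ for all $v$, and $\sum_vQ_{vw}=1\otimes1\otimes F_w$ for all $w$;
\item[(L2)] $Q_{vw}\in F_v\otimes\cB(C\otimes B)$ if $v$ is left, and $Q_{vw}\in\cB(B\otimes C)\otimes F_w$ if $w$ is right.
\end{enumerate}
The link is \emph{uniform} if $\tr(Q_{vw})=r^{-1}\tr(F_v)\tr(F_w)$ for all $v,w\in I$.
\end{defn}

We will place copies of a link side by side, so that neighbours share a copy of $B$. Condition (L2) says that only one of the two neighbours acts nontrivially inside $F_vB$, and the mark on $v$ records which one.

For the rest of this section we fix:
\begin{itemize}
\item a frame $(F_v)_{v\in I}$ of weight $r>1$ on $B$;
\item a uniform link $(C,Q)$ for it such that $r^{-1}\dim C$ is an integer;
\item a Hilbert space $D$ of dimension $r^{-1}\dim C$.
\end{itemize}
Let $K:=\bigoplus_vF_vB$ be the external direct sum, so that $\dim K=r\dim B$. Let $z_v$ be the projection of $K$ onto its $v$th summand, and let $J:K\to B$ be the map that adds the coordinates. Then
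\begin{equation}\label{J}
z_vJ^*Jz_v=z_v,\qquad Jz_vJ^*=F_v,\qquad JJ^*=r1.
\end{equation}
Write $F_vB=L_v\otimes R_v$, where $(L_v,R_v):=(F_vB,\C)$ if $v$ is left and $(L_v,R_v):=(\C,F_vB)$ if $v$ is right. The algebras
\[
\cA:=\bigoplus_v\cB(L_v)\otimes1\quad\text{and}\quad\cA'=\bigoplus_v1\otimes\cB(R_v)
\]
are each other's commutants in $\cB(K)$, and their common centre is spanned by the $z_v$.

\begin{lem}\label{Theta}
There is an isometry $\Theta:K\otimes D\otimes K\to K\otimes C\otimes K$ that belongs to $\cA'\otimes\cB(D,C)\otimes\cA$, and for which both
\begin{align*}
W&:=(J\otimes1\otimes1)\Theta:K\otimes D\otimes K\to B\otimes C\otimes K,\\
\widetilde W&:=(1\otimes1\otimes J)\Theta:K\otimes D\otimes K\to K\otimes C\otimes B
\end{align*}
are unitary.
\end{lem}

\begin{proof}
By (L1), the range of $Q_{vw}$ is contained in
\[
F_vB\otimes C\otimes F_wB=L_v\otimes(R_v\otimes C\otimes L_w)\otimes R_w.
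\]
By (L2), it has the form $L_v\otimes T_{vw}\otimes R_w$ for a subspace $T_{vw}$ of $R_v\otimes C\otimes L_w$. Uniformity says that $\rank Q_{vw}=\rank F_v\cdot\rank F_w\cdot\dim D$. Hence $T_{vw}$ has the same dimension as $R_v\otimes D\otimes L_w$, and we can choose an isometry $\theta_{vw}$ of the latter space onto $T_{vw}$. Put
\[
\Theta:=\bigoplus_{v,w}1_{L_v}\otimes\theta_{vw}\otimes1_{R_w}.
\]
This is an isometry in $\cA'\otimes\cB(D,C)\otimes\cA$. For fixed $w$, the operator $W$ maps the summand indexed by $(v,w)$ isometrically onto the range of $Q_{vw}$, inside the $w$th summand $B\otimes C\otimes F_wB$ of $B\otimes C\otimes K$. As $v$ varies, these ranges are orthogonal and span that summand, by (L1). So $W$ is unitary. The same argument with the row sums applies to $\widetilde W$.
\end{proof}

Let $n:=\dim B\dim C=\dim K\dim D$, and fix unitary identifications of both $B\otimes C$ and $K\otimes D$ with $\C^n$. Then
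\[
u:=W^*\otimes1_D:(B\otimes C)\otimes(K\otimes D)\to(K\otimes D)\otimes(K\otimes D)
\]
is a unitary in $\cF_n^2$. We write $\lambda:=\lambda_u$ and $E:=E_u$. We regard arguments of $\lambda$ as operators on tensor powers of $B\otimes C$, and values of $\lambda$ as operators on tensor powers of $K\otimes D$. In particular, $F_v$ and $z_v$ both define elements of $\cF_n^1$.

To compute with $\lambda$ we need notation for long chains. For $j\geq1$ let $X_j:=(K\otimes D)^{\otimes j}\otimes K$. We number its copies of $K$ from $0$ to $j$, and its copies of $D$ from $1$ to $j$. We write $J^{(i)}$ and $z_v^{(i)}$ for $J$ and $z_v$ acting on the $i$th copy of $K$, so $z_v^{(0)}=z_v$. We write $\Theta^{(i)}$, $W^{(i)}$ and $\widetilde W^{(i)}$ for the operators acting on the $i$th copy of $D$ and the two copies of $K$ beside it. Since $\Theta\in\cA'\otimes\cB(D,C)\otimes\cA$, the $\Theta^{(i)}$ commute with one another and with every $z_v^{(k)}$. Let $\Theta_j:=\Theta^{(1)}\cdots\Theta^{(j)}$. Then
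\begin{align*}
W_j&:=W^{(j)}\cdots W^{(1)}=J^{(0)}\cdots J^{(j-1)}\Theta_j,\\
\widetilde W_j&:=\widetilde W^{(1)}\cdots\widetilde W^{(j)}=J^{(1)}\cdots J^{(j)}\Theta_j
\end{align*}
are unitaries, and \eqref{local formula} becomes
\begin{equation}\label{lambda}
\lambda(x)=W_j^*(x\otimes1_K)W_j\quad\text{for $x\in\cF_n^j$.}
\end{equation}
We also define $V_j:X_j\to(B\otimes C)^{\otimes j}\otimes B$ by
\[
V_j:=J^{(0)}\cdots J^{(j)}\Theta_j=J^{(j)}W_j=J^{(0)}\widetilde W_j.
\]
The unitary $\widetilde W_j$ commutes with $z_v$, so \eqref{J} gives
\begin{equation}\label{V}
z_vV_j^*V_jz_v=z_v\quad\text{and}\quad V_jz_vV_j^*=F_v.
\end{equation}
These two identities are all that we need to find the index.

\begin{prop}\label{index}
For $j\geq 1$ and $y\in\cF_n^j$ we have
\[
E(y)=r^{-1}\lambda(V_jyV_j^*)\in\lambda(\cF_n^{j+1})\quad\text{and}\quad y=r\sum_vz_vE(z_vy).
\]
Consequently, $\lambda$ is of index-finite type and $\Ind(\lambda)=r$.
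\end{prop}

\begin{proof}
We begin by computing $E(z_v)$. Let $x\in\cF_n^j$ and put $Y:=W_jz_vW_j^*(x\otimes1_K)$. This operator commutes with every $z_w^{(j)}$, and $\sum_wz_wJ^*Jz_w=1$. Therefore $\Tr(Y)=\Tr(J^{(j)}YJ^{(j)*})$. Using \eqref{lambda} and \eqref{V}, we get
\[
\Tr_{X_j}(z_v\lambda(x))=\Tr(Y)=\Tr\big(V_jz_vV_j^*(x\otimes1_B)\big)=\Tr(F_vx\otimes1_B).
\]
Dividing by $\dim X_j=rn^j\dim B$ gives $\tau(z_v\lambda(x))=r^{-1}\tau(F_vx)$. Since $\lambda$ preserves $\tau$, it follows that
\begin{equation}\label{Ez}
E(z_v)=r^{-1}\lambda(F_v).
\end{equation}

Now let $y\in\cF_n^j$, regarded as an operator on $X_j$, and put $x_v:=V_jz_vyV_j^*\in\cF_n^{j+1}$. By \eqref{V} we have $F_vx_v=x_v$. The operator $z_vy$ acts trivially on the $j$th copy of $K$, so it commutes with $\Theta^{(j+1)}$ and its adjoint. Since $W_{j+1}=V_j\Theta^{(j+1)}$, we obtain
\begin{align*}
z_v\lambda(x_v)&=z_vW_{j+1}^*x_vW_{j+1}=\Theta^{(j+1)*}\,z_vV_j^*V_jz_v\,yV_j^*W_{j+1}\\
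&=z_vy\,\Theta^{(j+1)*}V_j^*W_{j+1}=z_vy.
\end{align*}
Applying $E$ and using \eqref{Ez} gives $E(z_vy)=r^{-1}\lambda(x_v)$. Summing over $v$ gives the first formula. Multiplying by $rz_v$ and then summing gives the second. By continuity, $E(\cF_n)\subseteq\lambda(\cF_n)$ and $(\sqrt r\,z_v)_{v\in I}$ is a quasi-basis. The index is $\sum_vrz_v=r$.
\end{proof}

For irreducibility we use a simple form of Ocneanu's compactness argument (see \cite[Chapter~5]{JS}).

\begin{prop}\label{irreducible}
The endomorphism $\lambda$ is irreducible.
\end{prop}

\begin{proof}
Let $\cD_j:=\cB((K\otimes D)^{\otimes j})\otimes\cA$, so that $\cF_n^j\subseteq\cD_j\subseteq\cF_n^{j+1}$. This is the commutant in $\cB(X_j)$ of $\cA'$ acting on the last copy of $K$. Since $W_j$ commutes with that copy of $\cA'$, we have
\[
W_j\cD_jW_j^*=\cB((B\otimes C)^{\otimes j})\otimes\cA.
\]
In particular $\lambda(\cF_n^j)\subseteq\cD_j$.

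Fix $y\in\lambda(\cR)'\cap\cR$, and let $y_j$ be its image under the trace-preserving expectation onto $\cD_j$. Then $y_j$ commutes with $\lambda(\cF_n^j)$, so $y_j=W_j^*(1\otimes a_j)W_j$ for some $a_j\in\cA$. Let $\Phi$ be the trace-preserving expectation of $\cB(K\otimes D\otimes K)$ onto $\cA\otimes1\otimes1\cong\cA$. Since $y_j$ is also the expectation of $y_{j+1}$, and $W_{j+1}=W^{(j+1)}W_j$, we have
\begin{equation}\label{recursion}
a_j=\Phi\big(W^*(1\otimes1\otimes a_{j+1})W\big).
\end{equation}
The $z_v$ are central in $\cA$, so $\Phi(Y)=\Phi(\sum_vz_vYz_v)$ for every $Y$. By \eqref{J},
\[
\sum_vz_vW^*(1\otimes1\otimes a_{j+1})Wz_v=\Theta^*(1\otimes1\otimes a_{j+1})\Theta,
\]
and the right-hand side commutes with $\cA\otimes1\otimes1$. Hence $a_j$ is central in $\cA$ for every $j$. In particular $a_{j+1}\in\cA'$, so $W^*(1\otimes1\otimes a_{j+1})W=1\otimes1\otimes a_{j+1}$. Now \eqref{recursion} says that $a_j=\tr(a_{j+1})1$. Thus every $y_j$ is a scalar. Since $y_j\to y$ in $L^2(\cR)$, so is $y$.
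\end{proof}

\section{Moving a sum of projections between tensor factors}\label{moving}

Condition (L1) asks us to refine two decompositions of the scalar $r$ that live on different tensor factors. In this section we show that this can be done once a bounded number of auxiliary projections has been added to both.

Let $\bP=(P_1,\ldots,P_h)$ and $\bP'=(P_1',\ldots,P_h')$ be lists of projections on a finite-dimensional Hilbert space $\cH$. Zero projections and repetitions are allowed. We write $\bP\sim\bP'$ if the lists have a \emph{common refinement}, that is, if there are projections $N_{ij}$ with $\sum_jN_{ij}=P_i$ and $\sum_iN_{ij}=P_j'$. This relation is reflexive and symmetric, and it is preserved by reordering and by concatenating lists. We do not claim that it is transitive. If $\bP\sim\bP'$, then the two lists have the same sum. The converse holds when all the projections commute, because on each joint eigenspace we can pair off the entries that equal $1$.

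To keep count when we combine refinements, we work in the free abelian group with a generator $[P]$ for each projection $P$ on $\cH$. We put $[\bP]:=\sum_i[P_i]$. For elements $x,y$ of this group, we write
\[
x\equiv_hy\quad\text{if $x-y=[\bP]-[\bP']$ for some lists $\bP\sim\bP'$ of length $h$.}
\]
Concatenation shows that these relations can be added, subtracted and chained, and that the subscripts add in each case. If $x\equiv_hy$, then $x$ and $y$ have the same image under the homomorphism $[P]\mapsto P$ to $\cB(\cH)$.

Now let $Y=Y_0\sqcup Y_1$ be a finite set with $|Y_0|=|Y_1|$. We take $\cH:=\ell^2(Y)\otimes\C^2=\cH_0\oplus\cH_1$, where $\cH_i:=\ell^2(Y_i)\otimes\C^2$. Functions on $Y_i$ and permutations of $Y_i$ act on the first tensor factor of $\cH_i$. Fix $i\in\{0,1\}$. Given an operator $0\leq a\leq1$ on $\cH_i$ and a unitary $U:\cH_i\to\cH_{1-i}$, let $P(a,U)$ be the range projection of the isometry
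\begin{equation}\label{graph}
\cH_i\to\cH,\qquad\xi\mapsto\sqrt a\,\xi+U\sqrt{1-a}\,\xi.
\end{equation}
We put $\langle a,U\rangle:=[P(a,U)]+[P(a,-U)]$. Direct calculation gives
\begin{align}
P(a,U)+P(a,-U)&=2a\oplus2U(1-a)U^*,\label{sum}\\
P(a,U)+P(1-a,-U)&=1,\label{complement}\\
P(a,U)&=P(U(1-a)U^*,U^*).\label{reverse}
\end{align}
Our first lemma lets us change $U$, and the second lets us change $a$.

\begin{lem}\label{rerouting}
Let $a$ and $U$ be as above.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $S$ is a self-adjoint unitary on $\cH_i$ that commutes with $a$, then $\langle a,U\rangle\equiv_2\langle a,US\rangle$.
\item If $t:Y_i\to[0,1]$ is invariant under a permutation $\pi$ of $Y_i$, then $\langle t,U\rangle\equiv_4\langle t,U\pi\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
For signs $\sigma$ and $\sigma'$, the isometries \eqref{graph} associated to $(a,\sigma U)$ and $(a,\sigma'US)$ agree on $\ker(S-\sigma\sigma')$. Let $N_{\sigma\sigma'}$ be the projection onto the image of this subspace. Then $\sum_{\sigma'}N_{\sigma\sigma'}=P(a,\sigma U)$ and $\sum_\sigma N_{\sigma\sigma'}=P(a,\sigma'US)$, which proves (i).

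The cycle $k\mapsto k+1$ on $\Z/m\Z$ is the product of the involutions $k\mapsto1-k$ and $k\mapsto-k$. So $\pi$ is a product of two involutions that preserve each cycle of $\pi$, and hence preserve $t$. Applying (i) twice gives (ii).
\end{proof}

\begin{lem}\label{adding}
Let $s_1,s_2,t_1,t_2:Y_i\to[0,1]$ satisfy $s_1+s_2=t_1+t_2$, and suppose that $s_2$ takes values in $\{0,1\}$. Then for every unitary $U:\cH_i\to\cH_{1-i}$,
\[
\langle s_1,U\rangle+\langle s_2,U\rangle\equiv_{12}\langle t_1,U\rangle+\langle t_2,U\rangle.
\]
\end{lem}

\begin{proof}
Let $a$ and $a'$ be the operators on $\cH_i$ that act on $\delta_y\otimes\C^2$ as $\mathrm{diag}(s_1(y),s_2(y))$ and $\mathrm{diag}(s_2(y),s_1(y))$ respectively. Splitting the domain of \eqref{graph} along the two coordinates of $\C^2$ shows that
\[
\big(P(s_1,\sigma U),P(s_2,\sigma U)\big)\sim\big(P(a,\sigma U),P(a',\sigma U)\big)
\]
for each sign $\sigma$. Thus
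\begin{equation}\label{first step}
\langle s_1,U\rangle+\langle s_2,U\rangle\equiv_4\langle a,U\rangle+\langle a',U\rangle.
\end{equation}

Next, fix $y\in Y_i$. We identify $\delta_y\otimes\C^2$ with $\C^2$ and omit $y$ from the notation. The hypotheses imply that $t_1$ lies between $s_1$ and $s_2$. So there is $\theta\in[0,1]$ with $t_1=\theta s_1+(1-\theta)s_2$ and $t_2=(1-\theta)s_1+\theta s_2$. The orthonormal vectors
\[
\xi_1:=(\sqrt\theta,\sqrt{1-\theta})\quad\text{and}\quad\xi_2:=(\sqrt{1-\theta},-\sqrt\theta)
\]
satisfy $\|\sqrt a\,\xi_k\|^2=t_k$. Hence there are unit vectors $e_k,e_k'\in\R^2$ with
\[
\sqrt a\,\xi_k=\sqrt{t_k}\,e_k\quad\text{and}\quad\sqrt{1-a}\,\xi_k=\sqrt{1-t_k}\,e_k'.
\]
Let $S_k$ be the reflection of $\R^2$ that takes $e_k$ to $e_k'$, and let $\rho$ be rotation through a right angle. Then $a'\rho=\rho a$ and $S_k\rho=-\rho S_k$. For each sign $\sigma$, we therefore have
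\begin{align*}
\sqrt a\,\xi_k+\sigma U\sqrt{1-a}\,\xi_k&=\sqrt{t_k}\,e_k+\sigma US_k\sqrt{1-t_k}\,e_k,\\
\sqrt{a'}\,\rho\xi_k-\sigma U\sqrt{1-a'}\,\rho\xi_k&=\sqrt{t_k}\,\rho e_k+\sigma US_k\sqrt{1-t_k}\,\rho e_k.
\end{align*}

Now let $y$ vary, so that $S_k$ becomes a self-adjoint unitary on $\cH_i$ that commutes with $t_k$. The vectors in the first line, for all $y$ and $k$, form an orthonormal basis for the range of $P(a,\sigma U)$. Those in the second line form an orthonormal basis for the range of $P(a',-\sigma U)$. For fixed $k$, the vectors in the two lines together form an orthonormal basis for the range of $P(t_k,\sigma US_k)$. So
\[
\big(P(a,\sigma U),P(a',-\sigma U)\big)\sim\big(P(t_1,\sigma US_1),P(t_2,\sigma US_2)\big).
\]
Using both signs, and then Lemma~\ref{rerouting}(i) twice, we get
\[
\langle a,U\rangle+\langle a',U\rangle\equiv_4\langle t_1,US_1\rangle+\langle t_2,US_2\rangle\equiv_4\langle t_1,U\rangle+\langle t_2,U\rangle.
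\]
Together with \eqref{first step}, this proves the lemma.
\end{proof}

We now define the lists that we want to move. Fix $\varepsilon\in(0,1]$, and write $\{x\}$ for the fractional part of a real number $x$. We call a pair $(f,\phi)$ \emph{admissible} if $\phi$ is a permutation of $Y$ that interchanges $Y_0$ and $Y_1$, and $f:Y\to[0,1)$ satisfies $f(\phi(y))=\{f(y)+\varepsilon\}$ for all $y$. For such a pair, let $U_i:\cH_i\to\cH_{1-i}$ be the unitary induced by $\phi$, and let $Z_f$ be the indicator function of the set where $f<\varepsilon$. Writing $f_i$ for the restriction of $f$ to $Y_i$, we define
\[
\bG(f,\phi):=\big(P(f_0,U_0),\,P(f_0,-U_0),\,P(f_1,U_1),\,P(f_1,-U_1),\,Z_f,\,Z_f\big).
\]
We have $f-f\circ\phi^{-1}=\varepsilon-Z_f$. So by \eqref{sum}, the sum of this list is
\begin{equation}\label{scalar sum}
2f+2(1-f\circ\phi^{-1})+2Z_f=2+2\varepsilon.
\end{equation}

\begin{lem}\label{three moves}
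Let $(f,\phi)$ be admissible.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $(g,\phi)$ is admissible, then $[\bG(f,\phi)]\equiv_{38}[\bG(g,\phi)]$.
\item If $(f,\psi)$ is admissible, then $[\bG(f,\phi)]\equiv_8[\bG(f,\psi)]$.
\item If $\phi$ also interchanges the parts of a second partition $Y=Y_0'\sqcup Y_1'$, and $\bG'(f,\phi)$ is defined using that partition, then $[\bG(f,\phi)]\equiv_4[\bG'(f,\phi)]$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), let $d:=\{g-f\}$ and $\kappa:=f+d-g$. Then $d\circ\phi=d$, and $\kappa$ takes values in $\{0,1\}$. Lemma~\ref{adding} gives
\[
\langle f_i,U_i\rangle+\langle d_i,U_i\rangle\equiv_{12}\langle g_i,U_i\rangle+\langle\kappa_i,U_i\rangle\quad\text{for $i=0,1$.}
\]
We have $U_1^*=U_0\pi$, where $\pi$ is the restriction of $\phi^{-2}$ to $Y_0$. So \eqref{reverse} and Lemma~\ref{rerouting}(ii) give
\[
\langle d_1,U_1\rangle=\langle1-d_0,U_1^*\rangle\equiv_4\langle1-d_0,U_0\rangle.
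\]
Since $(P,1-P)\sim(1,0)$ for any projection $P$, \eqref{complement} gives
\[
\langle d_0,U_0\rangle+\langle1-d_0,U_0\rangle\equiv_42[1]+2[0].
\]
Combining these relations, we find that
\begin{multline*}
[\bG(f,\phi)]-[\bG(g,\phi)]\\
\equiv_{32}\big(\langle\kappa_0,U_0\rangle+\langle\kappa_1,U_1\rangle+2[Z_f]\big)-\big(2[1]+2[0]+2[Z_g]\big).
\end{multline*}
Each bracket on the right comes from a list of six projections. All twelve are multiplication operators, because $\kappa$ takes values in $\{0,1\}$. By \eqref{scalar sum} the left-hand side has image zero in $\cB(\cH)$, so the two lists have the same sum. They therefore have a common refinement, and (i) follows.

For (ii), the permutation $\phi^{-1}\psi$ preserves $Y_0$, $Y_1$ and $f$, so we can apply Lemma~\ref{rerouting}(ii) once for each $i$.

For (iii), fix a sign $\sigma$ and let $N_{ij}$ be the projection onto the span of the subspaces
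\[
\big(\sqrt{f(y)}\,\delta_y+\sigma\sqrt{1-f(y)}\,\delta_{\phi(y)}\big)\otimes\C^2,\qquad y\in Y_i\cap Y_j'.
\]
This is a common refinement of the two entries of $\bG(f,\phi)$ with sign $\sigma$ and the corresponding two entries of $\bG'(f,\phi)$. The last two entries of the lists agree.
\end{proof}

We can now prove the main result of this section. The idea is that the function $\{\varepsilon(y_1+y_2)\}$ is admissible for translation in either variable.

\begin{prop}\label{transport}
Let $\varepsilon\in(0,1]$ be rational. There are a finite-dimensional Hilbert space $B$, a list $\bG=(G_1,\ldots,G_6)$ of nonzero projections on $B$ with sum $2+2\varepsilon$, and a list $\bH$ of $92$ projections on $B\otimes\C^2\otimes B$, such that
\[
(\bG\otimes1\otimes1,\,\bH)\sim(1\otimes1\otimes\bG,\,\bH).
\]
\end{prop}

\begin{proof}
Choose an even integer $q>0$ with $q\varepsilon\in\Z$, and let $B:=\ell^2(\Z/q\Z)$. Let $G_1$ and $G_2$ be the projections onto the spans of the vectors
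\[
\sqrt{\{\varepsilon y\}}\,\delta_y\pm\sqrt{1-\{\varepsilon y\}}\,\delta_{y+1}
\]
for $y$ even, with one projection for each sign. Define $G_3$ and $G_4$ in the same way using odd $y$. Let $G_5=G_6$ be the indicator function of the set of $y$ with $\{\varepsilon y\}<\varepsilon$, which contains $0$.

Put $Y:=(\Z/q\Z)^2$ and identify $B\otimes\C^2\otimes B$ with $\ell^2(Y)\otimes\C^2$. Let $\phi$ and $\psi$ be translation by $(1,0)$ and $(0,1)$, and define
\[
f(y):=\{\varepsilon y_1\},\qquad g(y):=\{\varepsilon(y_1+y_2)\},\qquad k(y):=\{\varepsilon y_2\}.
\]
If we partition $Y$ by the parity of $y_1$, then $\bG(f,\phi)=\bG\otimes1\otimes1$. In particular, $\bG$ has sum $2+2\varepsilon$ by \eqref{scalar sum}. If we partition $Y$ by the parity of $y_2$, then $\bG(k,\psi)=1\otimes1\otimes\bG$.

From now on we partition $Y$ by the parity of $y_1+y_2$. The pairs $(f,\phi)$, $(g,\phi)$, $(g,\psi)$ and $(k,\psi)$ are all admissible, and Lemma~\ref{three moves} gives
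\begin{align*}
[\bG\otimes1\otimes1]&\equiv_4[\bG(f,\phi)]\equiv_{38}[\bG(g,\phi)]\equiv_8[\bG(g,\psi)]\\
&\equiv_{38}[\bG(k,\psi)]\equiv_4[1\otimes1\otimes\bG].
\end{align*}
So there are lists $\bP\sim\bH$ of length $92$ with
\[
[\bG\otimes1\otimes1]-[1\otimes1\otimes\bG]=[\bP]-[\bH].
\]
This is an equation in a free abelian group, so $(\bG\otimes1\otimes1,\bH)$ is a reordering of $(1\otimes1\otimes\bG,\bP)$. Since $\bP\sim\bH$, the latter list has a common refinement with $(1\otimes1\otimes\bG,\bH)$.
\end{proof}

\section{Realising the large rational numbers}\label{realising}

Proposition~\ref{transport} will give us a link, but not a uniform one. To correct the traces, we associate to each link $(C,Q)$ the stochastic matrix
\[
T_{vw}:=\tr(Q_{vw})/\tr(F_v),
\]
which we call its \emph{transition matrix}. The link is uniform exactly when every row of $T$ is the probability vector $\mu:=(r^{-1}\tr(F_w))_{w\in I}$.

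\begin{lem}\label{operations}
For a fixed frame, the set of transition matrices of links is closed under:
\begin{enumerate}[label=\upshape(\roman*)]
\item permuting the rows, or the columns, by a permutation of $I$ that preserves the projections $F_v$ and the marks;
\item convex combinations with rational coefficients; and
\item matrix multiplication.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), we permute the rows or the columns of the link. Now let $(C,Q)$ and $(C',Q')$ be links with transition matrices $T$ and $T'$. The direct sum of $k$ copies of the first and $k'$ copies of the second is a link. Its transition matrix is the average of $T$ and $T'$ with weights proportional to $k\dim C$ and $k'\dim C'$. This gives (ii).

For (iii), consider the operators
\[
N_{vwx}:=(Q_{vw}\otimes1\otimes1)(1\otimes1\otimes Q'_{wx})\quad\text{on }B\otimes(C\otimes B\otimes C')\otimes B.
\]
If $w$ is left, then $Q'_{wx}=F_w\otimes P$ for a projection $P$, and $N_{vwx}=Q_{vw}\otimes P$. If $w$ is right, then $Q_{vw}=P\otimes F_w$ for a projection $P$, and $N_{vwx}=P\otimes Q'_{wx}$. In both cases $N_{vwx}$ is a projection, with
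\[
\tr(N_{vwx})=\tr(Q_{vw})\tr(Q'_{wx})/\tr(F_w)=\tr(F_v)T_{vw}T'_{wx}.
\]
By (L1), $\sum_{w,x}N_{vwx}$ is $F_v$ on the first copy of $B$, and $\sum_{v,w}N_{vwx}$ is $F_x$ on the last copy. In particular the $N_{vwx}$ with $v$ fixed are mutually orthogonal. So the operators $Q''_{vx}:=\sum_wN_{vwx}$ are projections that satisfy (L1). They inherit the first half of (L2) from $Q$ and the second half from $Q'$. The transition matrix of this link is $TT'$.
\end{proof}

\begin{prop}\label{links exist}
For every rational $r\geq200$ there is a frame of weight $r$ that has a uniform link.
\end{prop}

\begin{proof}
Write $r=2M+2+2\varepsilon$, where $M\geq98$ is an integer and $\varepsilon\in(0,1]$. Take $B$, $\bG$ and $\bH$ from Proposition~\ref{transport}, and append zeros to $\bH$ until it has length $M-6$. Put
\[
(A_1,\ldots,A_M):=(\bG\otimes1\otimes1,\bH).
\]
There are projections $N_{ij}$ on $B\otimes\C^2\otimes B$, for $1\leq i,j\leq M$, such that
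\[
\sum_jN_{ij}=A_i\quad\text{and}\quad\sum_iN_{ij}=\begin{cases}1\otimes1\otimes G_j&\text{if $j\leq6$,}\\A_j&\text{if $j>6$.}\end{cases}
\]

Our frame has three kinds of index. The indices $\alpha_1,\ldots,\alpha_6$ are left, with $F_{\alpha_i}:=G_i$. The indices $\beta_1,\ldots,\beta_M$ are left, with $F_{\beta_i}:=1$. The indices $\gamma_1,\ldots,\gamma_M$ are right, with $F_{\gamma_i}:=1$. The weight is $2+2\varepsilon+2M=r$. Define
\[
Q_{\alpha_j\beta_j}:=A_j\quad\text{and}\quad Q_{\gamma_i\alpha_j}:=N_{ij}\qquad\text{for $i\leq M$ and $j\leq6$,}
\]
and for $i,j\leq M$ define
\[
Q_{\beta_i\gamma_i}:=1\quad\text{and}\quad Q_{\gamma_i\beta_j}:=\begin{cases}\delta_{ij}(1-A_i)&\text{if $j\leq6$,}\\\delta_{ij}(1-A_i)+N_{ij}&\text{if $j>6$.}\end{cases}
\]
All other entries are zero. Each entry is a projection, because $N_{ii}\leq A_i$. Row $\gamma_i$ sums to $A_i+(1-A_i)=1$, and column $\beta_j$ sums to $A_j+(1-A_j)=1$. Column $\alpha_j$ sums to $1\otimes1\otimes G_j$, and each remaining row or column has a single nonzero entry, which is the one required. So (L1) holds. Every entry in a left row $v$ is $0$ or $F_v\otimes1\otimes1$, and every entry in a right column is $0$ or $1$. So (L2) holds, and $(\C^2,Q)$ is a link.

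We now average its transition matrix over all permutations of the $\beta$'s and of the $\gamma$'s, independently in the rows and in the columns. By Lemma~\ref{operations}, the result $T$ is the transition matrix of a link. Let $\nu_\alpha$, $\nu_\beta$ and $\nu_\gamma$ be the probability vectors obtained by conditioning $\mu$ on the three kinds of index, and let $p:=(2+2\varepsilon)/M$. Then
\[
(2+p)\mu=p\nu_\alpha+\nu_\beta+\nu_\gamma.
\]
Each row of $T$ of kind $\alpha$ is $\nu_\beta$, and each row of kind $\beta$ is $\nu_\gamma$. Since $T_{\gamma_i\alpha_j}=\tr(G_j)/M$, each row of kind $\gamma$ is $p\nu_\alpha+(1-p)\nu_\beta$. Thus
\[
\nu_\alpha T=\nu_\beta,\qquad\nu_\beta T=\nu_\gamma,\qquad\nu_\gamma T=p\nu_\alpha+(1-p)\nu_\beta.
\]
It follows that $\mu T=\mu$ and $\nu_\alpha(p1+T+T^2)=(2+p)\mu$. Multiplying on the right by $T$ and $T^2$ shows that the second identity also holds for $\nu_\beta$ and $\nu_\gamma$. Every row of $T$ is a convex combination of these three vectors, so every row of
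\[
\frac{pT+T^2+T^3}{2+p}
\]
equals $\mu$. By Lemma~\ref{operations} this is the transition matrix of a link, and that link is uniform.
\end{proof}

Putting this together with the results of Section~\ref{constructing} gives our main theorem.

\begin{thm}\label{main}
Let $r\geq200$ be rational. There is an integer $n_0$ such that, for every positive multiple $n$ of $n_0$, there is a unitary $u\in\cF_n^2$ for which $\lambda_u$ is irreducible and of index-finite type, with $\Ind(\lambda_u)=r$. Moreover, each of the inclusions
\[
\lambda_u(\cF_n)\subseteq\cF_n,\quad\lambda_u(\cO_n)\subseteq\cO_n,\quad\lambda_u(\cR)\subseteq\cR,\quad\lambda_u(\cM)\subseteq\cM
\]
has trivial relative commutant, and has index $r$ with respect to $E_u$.
\end{thm}

\begin{proof}
Take a frame of weight $r$ on $B$ and a uniform link $(C,Q)$ from Proposition~\ref{links exist}. A direct sum of copies of a uniform link is a uniform link, so we may assume that $r^{-1}\dim C$ is an integer. Let $n_0:=\dim B\dim C$. Given $n=mn_0$, we apply the construction of Section~\ref{constructing} to the direct sum of $m$ copies of $(C,Q)$. The first assertion follows from Propositions~\ref{index} and~\ref{irreducible}. The second follows from Lemma~\ref{core suffices}, since $\cF_n$ and $\cO_n$ are weakly dense in $\cR$ and $\cM$.
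\end{proof}

\begin{cor}\label{range}
For a real number $r\geq200$, the following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $r$ is rational;
\item $r$ is the index of an irreducible localized endomorphism of index-finite type of some $\cO_n$;
\item $r$ is the index of a localized endomorphism of index-finite type of some $\cO_n$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{main} shows that (i) implies (ii), and (ii) clearly implies (iii). Lemma~\ref{core suffices}(ii) shows that (iii) implies (i).
\end{proof}

\begin{rem}
The index of a finite depth subfactor is an algebraic integer \cite{JS}. So when $r$ is not an integer, the subfactors in Theorem~\ref{main} have infinite depth. This is why they do not conflict with the results on fusion categories in \cite{Inamura,WIS}. We have not tried to optimise the constant $200$.
\end{rem}

\section{Examples and applications}\label{examples}

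The matrices produced by Theorem~\ref{main} are very large. We finish by giving some much smaller uniform links, and a second use for the operators of Section~\ref{constructing}.

\subsection{Spectral sets in finite abelian groups}

Let $\Gamma$ be a finite abelian group. A nonempty subset $S\subseteq\Gamma$ is called spectral if there is a set $\Lambda$ of $|S|$ characters of $\Gamma$ such that the vectors $(\chi(x))_{\chi\in\Lambda}$, for $x\in S$, are mutually orthogonal. The links in the next example are close relatives of the quantum graph homomorphisms of \cite{MR}.

\begin{exam}\label{spectral}
Let $S$ be a proper spectral subset of $\Gamma$, and let $n:=|S||\Gamma|$. Then there is a unitary $u\in\cF_n^2$ such that $\lambda_u$ is irreducible and of index-finite type, with index $|\Gamma|/|S|$.
\end{exam}

\begin{proof}
Let $B:=\ell^2(\Lambda)$, and for $v\in\Gamma$ let $F_v$ be the projection onto the line through $(\chi(v))_{\chi\in\Lambda}$. Then $F_vF_w=0$ whenever $v-w$ is a difference of two distinct elements of $S$. Hence
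\begin{equation}\label{bases}
\sum_{x\in S}F_{y+x}=\sum_{x\in S}F_{y-x}=1\quad\text{for all $y\in\Gamma$.}
\end{equation}
Summing over $y$ shows that $(F_v)_{v\in\Gamma}$, with any choice of marks, is a frame of weight $r:=|\Gamma|/|S|$. Let $C:=\ell^2(\Gamma)$ and
\[
Q_{vw}:=F_v\otimes1_{w-v+S}\otimes F_w,
\]
where the middle factor is multiplication by an indicator function. Condition (L2) is clear. Condition (L1) follows from \eqref{bases} on restricting to each subspace $B\otimes\delta_y\otimes B$. The link is uniform, since $\tr(Q_{vw})=(|S||\Gamma|)^{-1}=r^{-1}|S|^{-2}$. Finally, $r^{-1}\dim C=|S|$ is an integer, so Propositions~\ref{index} and~\ref{irreducible} apply.
\end{proof}

Taking $\Gamma=\Z/2\Z$ and $S=\{0\}$ gives the Kramers--Wannier transformation, of index $2$. For an index that is not an integer, we can use the matrix behind the counterexamples of Tao \cite{Tao} and Matolcsi \cite{Matolcsi} to Fuglede's conjecture:
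\[
\begin{pmatrix}
0&0&0&0&0&0\\
0&0&1&1&2&2\\
0&1&0&2&2&1\\
0&1&2&0&1&2\\
0&2&2&1&0&1\\
0&2&1&2&1&0
\end{pmatrix}.
\]
Let $S$ be its set of rows, and let $\Gamma$ be their span in $(\Z/3\Z)^6$. The difference of any two distinct rows contains each residue modulo $3$ exactly twice, so $S$ is spectral with respect to the six coordinate characters. Modulo $3$, the last five rows sum to zero and the second to fifth rows are independent, so $|\Gamma|=81$. Thus $\cO_{486}$ has an irreducible localized endomorphism of index $27/2$.

\subsection{Temperley--Lieb algebras on spin chains}

For every rational $r\geq200$, our construction also realises the Jones projections \cite{Jones83} for the index $r$ by local operators on a chain of full matrix algebras. The realisation is periodic, and the Markov trace is the restriction of the product trace.

\begin{exam}
Keep the notation of Section~\ref{constructing}, and consider the chain $K\otimes C\otimes K\otimes C\otimes\cdots$. For $i\geq0$, let $e_{2i+1}$ be $r^{-1}J^*J$ acting on the $i$th copy of $K$. For $i\geq1$, let $e_{2i}$ be $\Theta\Theta^*$ acting on the $i$th copy of $C$ and the two copies of $K$ beside it. Then the $e_k$ are projections satisfying
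\[
e_ke_{k\pm1}e_k=r^{-1}e_k\quad\text{and}\quad e_ke_l=e_le_k\text{ for $|k-l|\geq2$.}
\]
Moreover, $\tr(xe_k)=r^{-1}\tr(x)$ for all $x$ in the unital algebra generated by $e_1,\ldots,e_{k-1}$.
\end{exam}

\begin{proof}
The $e_k$ are projections because $JJ^*=r1$ and $\Theta$ is an isometry. Since $W=J^{(0)}\Theta$ is unitary,
\[
e_1e_2e_1=r^{-2}J^{(0)*}WW^*J^{(0)}=r^{-1}e_1\quad\text{and}\quad e_2e_1e_2=r^{-1}\Theta W^*W\Theta^*=r^{-1}e_2.
\]
The same calculation with $\widetilde W$ applies to $e_2$ and $e_3$, and the other adjacent pairs are translates of these. The projections $e_{2i}$ and $e_{2i+2}$ commute because $\Theta\Theta^*\in\cA'\otimes\cB(C)\otimes\cA$. All other nonadjacent pairs act on disjoint tensor factors.

The projections $e_1,\ldots,e_{2i}$ commute with each $z_v^{(i)}$, and $\sum_vz_v^{(i)}e_{2i+1}z_v^{(i)}=r^{-1}1$ by \eqref{J}. This gives the trace identity for odd $k$. For even $k$, it is enough to show that the normalised partial trace of $\Theta\Theta^*$ over its last two factors is $r^{-1}1$. Since $\Theta\Theta^*$ commutes with each $z_w^{(1)}$, \eqref{J} gives
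\[
\Tr_{C\otimes K}(\Theta\Theta^*)=\Tr_{C\otimes B}(\widetilde W\widetilde W^*)=(\dim C\dim B)1.
\]
Dividing by $\dim C\dim K=r\dim C\dim B$ completes the proof.
\end{proof}

\end{document}
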